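# A short proof of the Albert algebra model for the Chayet–Garibaldi algebra of type $E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desmet described the Chayet–Garibaldi algebra of a group of type ${}^1E_6$ with trivial Tits algebras as a space of operators on an Albert algebra, with an explicit product. We give a short, coordinate-free proof. A Leibniz rule for a cross product of operators, applied twice, gives a closed formula for the multiplication, and Desmet's formula follows by substitution. The proof uses no character computations, irreducibility theorems or octonion coordinates. It works in every characteristic other than 2 and 3.

## 1. The theorem and what is new

### Setting

Let $k$ be a field of characteristic not 2 or 3, and let $W$ be an Albert algebra over $k$. Write $N$ for its cubic norm, $\langle\,,\rangle$ for its nondegenerate trace form, and $\langle\,,\,,\rangle$ for the symmetric trilinear form with $\langle x,x,x\rangle=N(x)$. Define $x\times y$ and $x^\#$ by
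$$\langle x\times y,z\rangle=3\langle x,y,z\rangle,\qquad x^\#=x\times x .$$
We write $u\xi^{\mathsf T}$ for the operator $z\mapsto\langle \xi,z\rangle u$, and $I$ for the identity of $W$. For operators $P,Q$, put $P\bullet Q=\frac12(PQ+QP)$.

Let $G\subset \mathrm{GL}(W)$ be the stabiliser of $N$. Every simply connected group of type ${}^1E_6$ with trivial Tits algebras arises in this way [Ga, Theorem 1.4]. Let $\mathfrak g\subset\operatorname{End}W$ be its Lie algebra, with Killing form $K$. Let $S:\mathfrak g\times\mathfrak g\to\operatorname{End}\mathfrak g$ be the symmetric bilinear map with
$$S(X,X)=12(\operatorname{ad}X)^2+K(X,\cdot)X .$$
The algebra $A(G)$ of Chayet and Garibaldi [CG] is the span of the $S(X,X)$, with product
$$\begin{aligned}S(X,X)\diamond S(C,C)={}&12\,S(C,[X,[X,C]])+12\,S([X,C],[X,C])\\&+12\,S(X,[C,[C,X]])+K(X,C)\,S(X,C).\end{aligned}\tag{1}$$
It depends only on $\mathfrak g$, so the adjoint group gives the same algebra.

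### Desmet's theorem

Let $\mathcal A\subset\operatorname{End}W$ be the span of the operators
$$T(a,b,c)=\tfrac13\big(a(b\times c)^{\mathsf T}+b(c\times a)^{\mathsf T}+c(a\times b)^{\mathsf T}\big),$$
which are written $abc$ in [D1]. We shall see that $I\in\mathcal A$. Choose an expression $I=\sum_m T(z_{m,1},z_{m,2},z_{m,3})$ and put
$$\Psi(u,w)=\sum_m\sum_{\gamma\in S_3}T\big(u\times z_{m,\gamma(1)},\ w,\ z_{m,\gamma(2)}\times z_{m,\gamma(3)}\big).$$
For $P=T(a_1,a_2,a_3)$ and $Q=T(b_1,b_2,b_3)$, Desmet defines
$$\begin{aligned}
f'(P,Q)&={\sum}'\langle a_1,b_2,b_3\rangle\langle b_1,a_2,a_3\rangle,\\
P\odot_1Q&={\sum}'\,T\big((a_1\times a_2)\times(b_1\times b_2),\,a_3,\,b_3\big)-\tfrac1{12}f'(P,Q)I,\\
P\odot_2Q&={\sum}'\,\Psi\big(a_1\times b_1,\ (a_2\times a_3)\times(b_2\times b_3)\big)-\tfrac54f'(P,Q)I .
\end{aligned}$$
Here $\sum'$ runs over the 36 ways of permuting the $a_i$ and, independently, the $b_i$.

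**Theorem 1** (Desmet [D1, Theorem 4.20], in characteristic $0$ or $>13$). *The algebra $A(G)$ is isomorphic to $\mathcal A$ with the product*
$$\begin{aligned}P\star Q={}&\Big(\tfrac1{24}\langle a_1,a_2,a_3\rangle\langle b_1,b_2,b_3\rangle+\tfrac1{432}f'(P,Q)\Big)I\\&-\tfrac1{12}\langle a_1,a_2,a_3\rangle Q-\tfrac1{12}\langle b_1,b_2,b_3\rangle P+\tfrac1{18}P\odot_1Q-\tfrac1{216}P\odot_2Q .\end{aligned}\tag{2}$$

The statement in [D1] prints $-\frac1{432}$, whereas the proof there finds $+\frac1{432}$. The minus sign is a misprint: Section 7 shows that it gives an algebra not isomorphic to $A(G)$.

### Previous work

The only proof of Theorem 1 that I know is Desmet's. It starts from two results of [CG]: the decomposition $A(G)=k\oplus V(\omega_1+\omega_6)$ and an embedding $\sigma:A(G)\to\operatorname{End}W$. It then proceeds in three steps.

1. Character computations and Lübeck's irreducibility tables are used to decompose $\mathrm S^3W$, and to show that the equivariant commutative products on $V(\omega_1+\omega_6)$ form a 2-dimensional space.
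2. The basis $\odot_1,\odot_2$ of this space is constructed.
3. The coefficients in (2) are found by evaluating products in octonion coordinates, using a computation from the $F_4$ case [D2].

The later treatment of $E_7$ [D3] follows the same method, with computer calculations. Related algebras are constructed in [DV]. The papers [DMO] and [DO] obtain $A(G)$ from vertex algebras built on $\mathfrak g$, rather than from the Albert algebra.

### What is new

Define a commutative bilinear product $*$ on $\operatorname{End}W$ by
$$(u\xi^{\mathsf T})*(v\eta^{\mathsf T})=4\,(\xi\times\eta)(u\times v)^{\mathsf T}.$$

**Theorem 2.** *We have $\operatorname{End}W=\mathcal A\oplus\mathfrak g$. Let $p$ be the projection onto $\mathfrak g$. For $Q\in\mathcal A$, define $\widehat Q\in\operatorname{End}\mathfrak g$ by $\widehat Q(X)=p(QX)$. Then $Q\mapsto\widehat Q$ is a $G$-equivariant algebra isomorphism $(\mathcal A,\star)\to A(G)$, where*
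$$12\,P\star Q=4\,P\bullet Q-6\,p(P\bullet Q)-P*Q+\tfrac13\operatorname{Tr}(Q)P+\tfrac13\operatorname{Tr}(P)Q.\tag{3}$$

We prove Theorem 2 in Sections 2–5, and show in Section 6 that (3) equals (2). The new points are formula (3), its direct derivation, and the extension of Theorem 1 to characteristics 5, 7, 11 and 13. The product is computed directly, so no classification of equivariant products is needed. From [CG] and [D1] we use only the definitions.

All spaces and maps above are defined over $k$ and commute with field extension. **We therefore assume that $k$ is algebraically closed.** Fix an orthonormal basis $(e_i)$ of $W$, so that $I=\sum_i e_ie_i^{\mathsf T}$.

## 2. Classical facts

Besides the root data of $E_6$ [Bo], we use two standard facts. See [SV, §§5.2, 7.3] and [GPR, §15].

* The adjoint identity $(x^\#)^\#=N(x)x$ holds.
* The group $G$ is simply connected of type $E_6$, the module $W$ is a 27-dimensional minuscule representation, and $\mathfrak g=\{X:\langle Xx,x,x\rangle=0\text{ for all }x\}$.

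Differentiating the adjoint identity gives the first formula below. The second is its transpose as an operator in $z$.
$$4\,x^\#\times(x\times z)=N(x)z+\langle x^\#,z\rangle x,\qquad 4\,x\times(x^\#\times z)=N(x)z+\langle x,z\rangle x^\#.\tag{4}$$

Put $(X,Y)=\frac16\operatorname{Tr}(XY)$ for $X,Y\in\mathfrak g$. We need the well-known trace identities
$$\operatorname{Tr}X=\operatorname{Tr}X^3=0,\qquad \operatorname{Tr}X^4=3(X,X)^2,\qquad K(X,X)=24(X,X).\tag{5}$$

Here is a proof. The conjugates of the Lie algebra $\mathfrak t$ of a maximal torus are dense in $\mathfrak g$, because $[\mathfrak g,H]+\mathfrak t=\mathfrak g$ for generic $H\in\mathfrak t$. So we may take $X\in\mathfrak t$. There $\operatorname{Tr}X^j$ and $K(X,X)$ are power sums of weights and of roots. These are integral Weyl-invariant polynomials, so it suffices to compare them over $\mathbb Q$.

The basic invariants have degrees $2,5,6,8,9,12$. Hence the invariants of degree 1 and 3 vanish, and those of degree 2 and 4 are unique up to scalars. On a coroot, the nonzero values of the weights are $\pm1$, six times each. The nonzero values of the roots are $\pm2$, once each, and $\pm1$, twenty times each. Thus a coroot has $\operatorname{Tr}X^2=\operatorname{Tr}X^4=12$ and $K(X,X)=48$, which proves (5).

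By polarisation, $\mathcal A$ is spanned by the operators
$$P_x=T(x,x,x)=x(x^\#)^{\mathsf T},\qquad\text{with }\operatorname{Tr}P_x=3N(x).$$
Since $\operatorname{Tr}(XP_x)=3\langle Xx,x,x\rangle$, we have $\mathfrak g=\mathcal A^\perp$ for the trace form of $\operatorname{End}W$. Therefore
$$\mathcal A=\mathfrak g^\perp .$$
In particular $[\mathfrak g,\mathcal A]\subset\mathcal A$. By (5), $\operatorname{Tr}Z=0$ and $\operatorname{Tr}(X^2Z)=0$ for $X,Z\in\mathfrak g$. So $\mathcal A$ contains $I$ and every $X^2$ with $X\in\mathfrak g$.

## 3. Two rules for the product $*$

**Lemma 3.** *We have $\operatorname{End}W=\mathcal A\oplus\mathfrak g$. For $P,Q,R\in\operatorname{End}W$ and $X\in\mathfrak g$,*
$$(XP)*Q+P*(XQ)=-(P*Q)X,\tag{6}$$
$$I*R=R+\tfrac13\operatorname{Tr}(R)I-6\,p(R).\tag{7}$$

*Proof.* Polarising $\langle Xx,x,x\rangle=0$ gives $(Xu\times v+u\times Xv)^{\mathsf T}=-(u\times v)^{\mathsf T}X$. This proves (6) for $P=u\xi^{\mathsf T}$ and $Q=v\eta^{\mathsf T}$, and hence in general.

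From the definition of $*$,
$$\big(I*(u\xi^{\mathsf T})\big)z=4\sum_i\langle u\times e_i,z\rangle\,\xi\times e_i=4\,\xi\times(u\times z).\tag{8}$$
So the first identity in (4) says that $I*P_x=P_x+N(x)I$. Hence $I*R=R+\frac13\operatorname{Tr}(R)I$ for all $R\in\mathcal A$. In particular $I*I=10I$. Now (6) with $P=Q=I$ gives $I*X=-5X$ for $X\in\mathfrak g$.

Thus the map $R\mapsto\frac16\big(R+\frac13\operatorname{Tr}(R)I-I*R\big)$ is zero on $\mathcal A$ and is the identity on $\mathfrak g$. These two spaces have complementary dimensions, so their sum is direct and equals $\operatorname{End}W$, and the map is $p$. ∎

It follows that $(\,,)$ is nondegenerate on $\mathfrak g$. Also, $p$ is $G$-equivariant and commutes with $\operatorname{ad}X$ for $X\in\mathfrak g$. For $Q\in\mathcal A$ we have $[X,Q]\in\mathcal A$, so
$$\widehat Q(X)=p(QX)=p(XQ).$$

## 4. The linear isomorphism

For $X,Y\in\mathfrak g$, put
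$$s(X,Y)=6\,X\bullet Y-(X,Y)I\in\mathcal A,\qquad\text{so that }\operatorname{Tr}s(X,Y)=9(X,Y).$$

**Lemma 4.** *The map $Q\mapsto\widehat Q$ is a linear bijection $\mathcal A\to A(G)$. It sends $s(X,Y)$ to $\frac1{12}S(X,Y)$.*

The inverse map is therefore the embedding $\sigma$ of [CG, Proposition 10.5]. The idea of linking $S$ to operators on $W$ through the quartic trace identity comes from [CG, §10]. The projector formula (7) and the split Casimir operator used below are classical tools; see [Cv, Chapter 18].

*Proof.* Differentiating $\operatorname{Tr}C^4=3(C,C)^2$ gives $p(C^3)=\frac12(C,C)C$ for $C\in\mathfrak g$. Differentiating again, in the direction $X\in\mathfrak g$, gives
$$p(C^2X+CXC+XC^2)=\tfrac12(C,C)X+(C,X)C .$$
We also have $p(C^2X-2CXC+XC^2)=[C,[C,X]]$. Adding twice the first equation to the second yields
$$6\,p(C^2X)-(C,C)X=[C,[C,X]]+2(C,X)C=\tfrac1{12}S(C,C)X.\tag{9}$$
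So $s(C,C)$ maps to $\frac1{12}S(C,C)$. It remains to show that the map is injective and that the $s(X,Y)$ span $\mathcal A$. Both will follow from one inversion formula.

Let $(X_i)$ be an orthonormal basis of $\mathfrak g$ for $(\,,)$, so that $6p(R)=\sum_i\operatorname{Tr}(RX_i)X_i$. On $W\otimes W$, consider $\Omega=\sum_iX_i\otimes X_i$ and the flip $\tau$. Define $\mu:W\otimes W\to W$ by $\mu(u\otimes v)=2u\times v$, and put $E=\mu^{\mathsf T}\mu$. Equations (7) and (8), with $R=u\xi^{\mathsf T}$, give
$$\sum_i\langle\xi,X_iu\rangle\langle\eta,X_iv\rangle=\langle\xi,v\rangle\langle\eta,u\rangle+\tfrac13\langle\xi,u\rangle\langle\eta,v\rangle-4\langle\xi\times\eta,u\times v\rangle .$$
That is, $\Omega=\tau+\frac13-E$. Since $\mu\tau=\mu$ and $\mu\mu^{\mathsf T}=I*I=10I$, we have $E\tau=\tau E=E$ and $E^2=10E$. Hence
$$\Omega^2+\tfrac{22}3\Omega=8\tau+\tfrac{32}9 .$$

Fix $Q\in\mathcal A$ and apply the linear map $B\otimes B'\mapsto\operatorname{Tr}(QB)B'$. It sends $\Omega$ to $0$, $\tau$ to $Q$, and the identity to $\operatorname{Tr}(Q)I$. We obtain
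$$\sum_{i,j}c_{ij}X_iX_j=8Q+\tfrac{32}9\operatorname{Tr}(Q)I,\qquad c_{ij}=\operatorname{Tr}(QX_iX_j)=6\big(\widehat Q(X_i),X_j\big).$$
The $c_{ij}$ are symmetric because $[X_i,X_j]\in\mathfrak g$. Taking traces gives $6\sum_ic_{ii}=104\operatorname{Tr}Q$. Therefore
$$\sum_{i,j}c_{ij}\,s(X_i,X_j)=48\,Q+4\operatorname{Tr}(Q)I.\tag{10}$$

If $\widehat Q=0$, then (10) shows that $Q$ is scalar, and so $Q=0$ because $\widehat I=\mathrm{id}_{\mathfrak g}$. By (10) again, the span of the $s(X,Y)$ contains every traceless element of $\mathcal A$. It also contains $s(X_1,X_1)$, which has trace $9\ne0$. So it is all of $\mathcal A$. ∎

## 5. The product: proof of Theorem 2

Let $\star$ be defined by (3). The key identity is
$$s(X,X)\star Q=\tfrac12[X,[X,Q]]+s\big(X,\widehat Q(X)\big)\qquad(X\in\mathfrak g,\ Q\in\mathcal A).\tag{11}$$

To prove it, put $Y=\widehat Q(X)=p(XQ)=p(QX)$. Then $\operatorname{Tr}(XQ)=0$ and $\operatorname{Tr}(X^2Q)=6(X,Y)$. Apply (6) twice, and then (7):
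$$\begin{aligned}X^2*Q&=I*(X^2Q)+2\big(I*(XQ)\big)X+(I*Q)X^2\\&=X^2Q+2XQX+QX^2+2(X,Y)I+\tfrac13\operatorname{Tr}(Q)X^2-6\,p(X^2Q)-12\,YX .\end{aligned}$$
The first three terms equal $4X^2\bullet Q-[X,[X,Q]]$. Since $p$ commutes with $\operatorname{ad}X$,
$$2[X,Y]=p\big([X,XQ+QX]\big)=p(X^2Q-QX^2).$$
So the last two terms equal $-6p(X^2\bullet Q)-12X\bullet Y$. Rearranging gives
$$[X,[X,Q]]+2s(X,Y)=L(X^2),$$
where
$$L(P)=4P\bullet Q-6p(P\bullet Q)-P*Q+\tfrac13\operatorname{Tr}(Q)P .$$
By (7), $L(I)=3Q$. For $P=s(X,X)$, which has trace $9(X,X)$, formula (3) therefore reads
$$12\,P\star Q=6L(X^2)-3(X,X)Q+3(X,X)Q=6L(X^2).$$
This proves (11).

Now take $Q=s(C,C)$ in (11). Using the equivariance of $s$ and equation (9), we get
$$\begin{aligned}s(X,X)\star s(C,C)={}&s(C,[X,[X,C]])+s([X,C],[X,C])\\&+s(X,[C,[C,X]])+2(X,C)\,s(X,C).\end{aligned}$$
Multiply by 144 and recall that $K=24(\,,)$. The result is exactly (1), with $12s$ in place of $S$. By Lemma 4, $\mathcal A$ is closed under $\star$, and $Q\mapsto\widehat Q$ carries $\star$ to $\diamond$. This also shows that (1) is well defined in every characteristic considered here. The isomorphism is $G$-equivariant because $p$ is. ∎

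## 6. Desmet's formula: proof of Theorem 1

We show that the product (3) satisfies (2). Both sides of (2) are symmetric and trilinear in the $a_i$, and likewise in the $b_i$. So we may take all $a_i=x$ and all $b_i=y$, that is, $P=P_x$ and $Q=P_y$. Put
$$u=x\times y,\qquad w=x^\#\times y^\#,\qquad R=P*Q=4wu^{\mathsf T},$$
$$t=\operatorname{Tr}(PQ),\qquad n=N(x)N(y),\qquad D=N(x)Q+N(y)P .$$
Then (3) reads
$$12\,P\star Q=4P\bullet Q-6p(P\bullet Q)-R+D .$$
Since $t=\langle x^\#,y\rangle\langle y^\#,x\rangle$, we have $f'(P,Q)=36\langle x,y,y\rangle\langle y,x,x\rangle=4t$.

**The first product.** By (4), $4\,y\times w=N(y)x^\#+\langle y,x^\#\rangle y^\#$. Hence $4\,x(y\times w)^{\mathsf T}=N(y)P+PQ$, and similarly $4\,y(x\times w)^{\mathsf T}=N(x)Q+QP$. Therefore
$$P\odot_1Q=36\,T(w,x,y)-\tfrac t3I=3\,(R+2P\bullet Q+D)-\tfrac t3I.\tag{12}$$
The left side lies in $\mathcal A$, as do $D$ and $I$. Applying $p$ gives
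$$p(R)=-2\,p(P\bullet Q).\tag{13}$$

**The second product.** The chosen expression for $I$ says that
$$\sum_{m,\gamma}z_{m,\gamma(1)}\big(z_{m,\gamma(2)}\times z_{m,\gamma(3)}\big)^{\mathsf T}=6I=6\sum_ie_ie_i^{\mathsf T}.$$
Since $T(u\times z,w,z')$ is bilinear in $(z,z')$, it follows that
$$\begin{aligned}\Psi(u,w)&=6\sum_iT(u\times e_i,w,e_i)\\&=2\sum_i\Big(w\big(e_i\times(e_i\times u)\big)^{\mathsf T}+(u\times e_i)(w\times e_i)^{\mathsf T}+e_i\big(w\times(u\times e_i)\big)^{\mathsf T}\Big).\end{aligned}$$
By (8), $4\sum_ie_i\times(e_i\times u)=(I*I)u=10u$. So the first of the three sums is $\frac58R$. Each of the other two is the operator $z\mapsto u\times(w\times z)$, which equals $\frac1{16}I*R$ by (8). Hence
$$36\,\Psi(u,w)=45R+9\,I*R .$$
By (4), $\operatorname{Tr}R=\langle y^\#,4x^\#\times(x\times y)\rangle=3n+t$. Equations (7) and (13) now give
$$P\odot_2Q=36\,\Psi(u,w)-5tI=54R+108\,p(P\bullet Q)+(9n-2t)I.\tag{14}$$

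**Conclusion.** From (12) and (14),
$$\begin{aligned}\tfrac1{18}P\odot_1Q-\tfrac1{216}P\odot_2Q&=\tfrac13P\bullet Q-\tfrac12p(P\bullet Q)-\tfrac1{12}R+\tfrac16D-\big(\tfrac n{24}+\tfrac t{108}\big)I\\&=P\star Q+\tfrac1{12}D-\big(\tfrac n{24}+\tfrac1{432}f'(P,Q)\big)I .\end{aligned}$$
This is (2). Theorem 1 now follows from Theorem 2. ∎

## 7. Two remarks

**Well-definedness.** We have $n=\frac19\operatorname{Tr}(P)\operatorname{Tr}(Q)$ and $D=\frac13\big(\operatorname{Tr}(P)Q+\operatorname{Tr}(Q)P\big)$. So $f'=4t$ and the right sides of (12) and (14) are bilinear in the operators $P$ and $Q$. It follows that $f'$, $\odot_1$ and $\odot_2$ are well defined on $\mathcal A$, and do not depend on the expression chosen for $I$. Setting $Q=I$ gives
$$P\odot_1I=36P+\tfrac53\operatorname{Tr}(P)I,\qquad P\odot_2I=54P+43\operatorname{Tr}(P)I,$$
in agreement with the coordinate computations in [D1].

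**The sign.** By (3) and (7), $I$ is the unit of $\star$. Replacing $+\frac1{432}$ by $-\frac1{432}$ in (2) gives the product
$$P\star'Q=P\star Q-\tfrac1{54}\operatorname{Tr}(PQ)I .$$
A unit for $\star'$ would be fixed by $G$, and hence be a scalar $cI$. A nonzero traceless $Q$ forces $c=1$, while $Q=I$ forces $c=2$. So $(\mathcal A,\star')$ has no unit and is not isomorphic to $A(G)$.
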